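\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Sharp propagation of chaos for hard spheres]
{Strong chaos for hard spheres: the sharp error,\\
and the necessity of the a priori bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

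\begin{abstract}
Denlinger proved that strong chaos propagates in a rarefied gas of hard
spheres for as long as the marginals obey an exponential bound. We
determine how far this theorem can be improved.\\
\emph{I. Convergence.} Chaos propagates on all configurations with a free
past whose phase space distances are large compared with the diameter
$\eps$. For $d\geq 3$ and short times the error is of order
$\eps+\sum_{i<j}\eps/|z_i-z_j|$.\\
\emph{II. Optimality.} The scale $\eps$ and the term $\eps/|z_i-z_j|$
cannot be reduced.\\
\emph{III. Failure at later times.} The exponential bound at positive times
cannot be dispensed with. We construct data which satisfy Lanford's bound,
and whose marginals converge uniformly to tensor products, but whose
evolution departs from the smooth solution of Boltzmann's equation by an
amount of order one.
\end{abstract}

\maketitle

\section{Introduction}

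Consider $N$ elastic hard spheres of diameter $\eps$ in $\R^d$, $d\geq2$,
with $N\eps^{d-1}=1$. Lanford \cite{L} derived Boltzmann's equation from
this system, for a short time, under two hypotheses on the initial
marginals: an exponential bound at all orders, and uniform convergence of
each marginal to a tensor product. A form of the second hypothesis which is
reproduced at later times is called \emph{strong (one-sided) chaos}.
Denlinger \cite[Theorem 2.1(i)]{De} showed that uniform convergence
propagates on the configurations which have no collision in their past and
whose relative velocities exceed $\eps^\kappa$, with $\kappa<1$. His theorem
is conditional: it applies for as long as the exponential bound is known to
hold.

The related results are as follows.
\begin{itemize}
\item \emph{Strong chaos.} The idea goes back to \cite{Ki,vBLLS}. The
version in \cite{BGSS} needs distances large compared with
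$\eps|\log\eps|$. A remark in \cite{De} enlarges the set of convergence,
still at the scale $\eps^\kappa$. Partial factorization and an averaged
notion of strong chaos are treated in \cite{De2,De3}.
\item \emph{Rates.} Power rates appear in \cite{GSRT,PS}. An obstruction to
the rate $o(\eps)$ is given in \cite{De4}.
\item \emph{Long times.} Deng, Hani and Ma \cite{DHM} proved convergence in
$L^1$ on the whole lifespan of a regular solution of Boltzmann's equation,
for factorized grand canonical data. See \cite{Bo} for an exposition and
\cite{DJW,OA} for other potentials.
\item \emph{Counterexamples.} Chaotic data which do not follow Boltzmann's
equation are known \cite{BGSS}. They violate the convergence hypothesis on
small pre-collisional sets.
\end{itemize}

\textbf{This paper has two aims.} The first is to find the exact scale of
the set of convergence, and the size of the error on it. We reach the scale
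$\eps$, and for $d\geq 3$ we lose no power and no logarithm up to a time of
the order of Lanford's.

The second is to decide whether the theorem is true unconditionally. After
\cite{DHM} one might expect Lanford's two hypotheses at time zero to suffice
for as long as the solution of Boltzmann's equation stays regular. We prove
that they do not, even for weak convergence of the first marginal. Thus the
time restriction belongs to Lanford's hypotheses, and not only to his proof.

The counterexample rests on the following observation. Particles which
emerge from a binary tree of collisions with $n$ ancestors have density at
least $c^n$. A bound $C_0^s$ on the $s$th marginal lets us multiply the
probability of an event involving all $n$ ancestors by $C_0^n$. For
$n\approx k^{1/4}$ this is enough to aim such a particle so that it hits a
prescribed particle within a time $k^{-2}$. A disturbance of density $2^{-k}$
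can therefore be doubled in time $k^{-2}$, and a vanishing disturbance
becomes macroscopic in finite time. The work lies in arranging this without
affecting marginals of fixed order. We borrow the description of the gas by
dynamical clusters from \cite{BGSS2}, clans of ancestors from \cite{FFG},
and Lindeberg's replacement method.

\textbf{Organization of the paper.} Section \ref{s2} contains the
statements. Sections \ref{s3} and \ref{s4} prove the convergence theorem and
its optimality. Section \ref{s5} collects the geometry needed for the
counterexample, which is constructed in Section \ref{s6}. Lanford's two
hypotheses are verified in Sections \ref{s7} and \ref{s8}.

\section{Statement of main results}\label{s2}

Write $z=(x,v)$, $|z|=|x|+|v|$, $z_{ij}=z_i-z_j$ and
$E_s=\frac12\sum_{i\le s}|v_i|^2$. Let $\cD_s$ be the set of
$Z_s=(z_1,\dots,z_s)$ with all $|x_{ij}|>\eps$. Let
$\cK_s\subset\overline{\cD_s}$ be the set of configurations whose backward
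hard sphere flow is free for all time. The marginals are denoted by
$f_N^{(s)}$, and inequalities between them hold almost everywhere.
Boltzmann's equation is
\begin{equation}\label{boltz}
(\partial_t+v\cdot\nabla_x)f=\int[\omega\cdot(v_1-v)]_+
\big(f(v^*)f(v_1^*)-f(v)f(v_1)\big)\,d\omega\,dv_1,\qquad f(0)=f_0,
\end{equation}
with $v^*=v+\omega\,\omega\cdot(v_1-v)$ and $v_1^*=v+v_1-v^*$. The a priori
bound is
\begin{equation}\label{apriori}
|f_N^{(s)}(t,Z_s)|\le C_0^s\,e^{-\beta E_s},\qquad 1\le s\le N .
\end{equation}
The \emph{factorized data} are
$\mathcal Z_N^{-1}\mathbf 1_{\cD_N}f_0^{\otimes N}$, where $\mathcal Z_N$
normalizes the mass.

\subsection{Strong convergence}
Put $\theta=1$ if $d\ge3$, and fix any $\theta\in(0,1)$ if $d=2$. To allow
for imperfect data, let $\eps\le\eta\le1$ and let $w:\R^{2d}\to[0,1]$ be an
even function with $w(x,v)\le(\eta/|v|)^\theta$. Both may depend on $N$. Set
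\[
W_s(t,Z_s)=\eta^\theta+\sum_{i<j}\Big[w(x_{ij}-tv_{ij},v_{ij})
+\big(\eps/|z_{ij}|\big)^\theta\Big].
\]

\begin{theorem}\label{main}
Let $f$ be a mild solution of \eqref{boltz} on $[0,T]$ with
$0\le f\le C_0e^{-\beta|v|^2/2}$ and $\int_0^Tm(t)\,dt\le C_1\eta$, where
\[
m(t)=\sup_{x,v,\ |h|\le\eps}e^{\beta|v|^2/2}|f(t,x+h,v)-f(t,x,v)| .
\]
Let $(f_N^{(s)})$ solve the BBGKY hierarchy and satisfy \eqref{apriori} on
$[0,T]$. Suppose that
$|f_N^{(s)}(0)-f_0^{\otimes s}|\le C_1C_0^se^{-\beta E_s}W_s(0)$ on $\cK_s$
for all $s\le N$. Then for all $s\le N$ and $t\le T$,
\[
|f_N^{(s)}(t)-f(t)^{\otimes s}|\le C^se^{-\beta E_s/4}\,W_s(t)^{\gamma}
\quad\text{on }\cK_s,\qquad \gamma=2^{-\lfloor t/T_L\rfloor}.
\]
Here $T_L>0$ depends only on $d,\theta,\beta,C_0$, and $C$ depends also on
$C_1,T$.
\end{theorem}

\begin{definition}
The marginals are \emph{sharply $f$-chaotic} if, for every $s$ and every
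sequence $L_N\to\infty$, the difference $f_N^{(s)}-f^{\otimes s}$ tends to
zero uniformly on $\cK_s\cap\{\min_{i<j}|z_{ij}|>L_N\eps\}$.
\end{definition}

\begin{corollary}\label{cor}
Assume \eqref{apriori} and $0\le f\le C_0e^{-\beta|v|^2/2}$ on $[0,T]$, and
let each $f(t)$ be uniformly continuous.\\
(i) Sharp chaos at time zero implies sharp chaos on $[0,T]$.\\
(ii) If $\eps\ll\eta_N\ll1$, uniform convergence on the sets
$\cK_s\cap\{\min|v_{ij}|>\eta_N\}$ also propagates on $[0,T]$.\\
(iii) For factorized data, if $|\nabla_xf|\le Ce^{-\beta|v|^2/2}$, then for
$t<T_L$
\[
|f_N^{(s)}(t)-f(t)^{\otimes s}|\le C^se^{-\beta E_s/4}
\Big(\eps^\theta+\sum_{i<j}\big(\eps/|z_{ij}|\big)^\theta\Big)
\quad\text{on }\cK_s .
\]
\end{corollary}

The case $\eta_N=\eps^\kappa$ of (ii) is \cite[Theorem 2.1(i)]{De}. The next
result shows that $L_N$ cannot be bounded, and that for $d\ge3$ the pair
term in (iii) is attained.

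\begin{theorem}\label{lower}
There are a smooth compactly supported $f_0$ and $c,L>0$ with the following
property. For factorized data, $L\eps\le r\le c$ and $t=\eps/r$, we have
\[
f_N^{(2)}(t)-f(t)^{\otimes2}\ge c\,\eps/r
\]
on a subset of positive measure of $\cK_2\cap\{|v_{12}|\ge r\}$. If $d\ge3$
the same holds for every $t\in[L\eps/r,c]$.
\end{theorem}

\subsection{Failure without the a priori bound}

\begin{theorem}\label{counter}
Let $d\ge2$ and let $f_0$ be any compactly supported Lipschitz probability
density. For every sufficiently small $T>0$ there are a constant $C_0$, a
compact set $\cV\subset\R^d$ and, for all large $N$, symmetric probability
densities $f_N(0)$ on $\cD_N$ such that:\\
(i) $f_N^{(s)}(0)\le C_0^se^{-E_s}$ for all $1\le s\le N$;\\
(ii) $\|f_N^{(s)}(0)-f_0^{\otimes s}\|_{L^\infty(\cD_s)}\to0$ for every
$s$;\\
(iii) with $f$ the regular solution of \eqref{boltz} on $[0,T]$,
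\[
\liminf_{N\to\infty}\int_{\R^d\times\cV}f_N^{(1)}(T)\,dx\,dv>
\int_{\R^d\times\cV}f(T)\,dx\,dv .
\]
\end{theorem}

Hence $f_N^{(1)}(T)$ does not converge weakly to $f(T)$. By Corollary
\ref{cor}, the bound \eqref{apriori}, which holds initially, fails on $[0,T]$
for every choice of constants. There is no conflict with Lanford's theorem,
since $C_0$ depends on $T$.

\begin{remark}
We do not know whether uniform convergence holds on the whole lifespan of
$f$ for exactly factorized data. We do not claim that $\gamma$ is optimal for
$t\ge T_L$, and for $d=2$ the upper and lower bounds differ by an arbitrarily
small power. Partial factorization \cite[Theorem 2.1(ii)]{De} is not
discussed.
\end{remark}

\section{The BBGKY hierarchy and a recollision estimate}\label{s3}

Given $Z_s$, $i\le s$ and $(\omega,v)$, let $Z^i_{s+1}$ be obtained by adding
the particle $(x_i+\eps\omega,v)$ and, if $\omega\cdot(v-v_i)>0$, replacing
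$(v_i,v)$ by $(v_i^*,v^*)$. Put
\[
C_{s+1}g(Z_s)=\sum_{i\le s}\int\omega\cdot(v-v_i)\,g(Z^i_{s+1})\,d\omega\,dv,
\]
and let $|C_{s+1}|$ have kernel $|\omega\cdot(v-v_i)|$. Marginals are
extended by zero outside $\overline{\cD_s}$. We use three known facts
\cite{L,Ki,GSRT,De}.
\begin{enumerate}
\item[(a)] Along almost every trajectory of $s$ spheres,
$\frac d{dt}f_N^{(s)}=(1-\frac sN)C_{s+1}f_N^{(s+1)}$ in integrated form. The
traces are taken along trajectories and inherit the interior bounds.
\item[(b)] (Lanford's bound.) If \eqref{apriori} holds at $t=0$, it holds
with constants $eC_0$, $\beta/2$ for $t\le c_dC_0^{-1}\beta^{(d+1)/2}$. The
same is true with fewer than $N$ spheres, and for grand canonical correlation
functions divided by $N^s$.
\item[(c)] If $f_0$ has a Gaussian bound, factorized data satisfy
$|f_N^{(s)}(0)-f_0^{\otimes s}|\le C\eps2^sf_0^{\otimes s}$ on $\cD_s$ for
large $N$.
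\end{enumerate}

Let $\sigma=3/2$ if $d\ge3$ and $\sigma=\theta$ if $d=2$, and write
$\langle v\rangle=1+|v|$.

\begin{lemma}\label{recoll}
Let $\beta/4\le\beta'\le\beta$ and
$d\nu=|\omega\cdot(v-v_i)|e^{-\beta'|v|^2/2}d\omega\,dv$.\\
(i) For $u\in\{v,v_i^*,v^*\}$, $y\in\R^d$ and $0\le a\le\theta$, we have
$\int|u-y|^{-a}d\nu\le C\langle v_i\rangle$.\\
(ii) For $Z_s\in\cK_s$, we have
$\nu(Z^i_{s+1}\notin\cK_{s+1})\le
C(1+E_s)^C\sum_{j\ne i}(\eps/|x_{ij}|)^\sigma$.
\end{lemma}

\begin{proof}
Use Carleman's variables $p=v_i^*-v_i$ and $q=v^*-v_i$, so that $p\perp q$
and $v=v_i+p+q$. On each half of the sphere,
\begin{equation}\label{carleman}
|\omega\cdot(v-v_i)|\,d\omega\,dv=|p|^{2-d}\,dp\,dq|_{p^\perp}
=|p|^{3-d}|q|^{-1}\,dq\,dp|_{q^\perp}.
\end{equation}
Integrate the Gaussian over the hyperplanes. With $l=\max(1,d-2)$, the law of
$u$ under $\nu$ has density at most $C\langle v_i\rangle(1+|u-v_i|^{-l})$. Its
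mass is at most $C\langle v_i\rangle$. Since $\theta+l<d$, this proves (i).

In (ii), particles $i$ and $s+1$ separate under the backward flow. So one of
them, with a new velocity $u$, must come within $\eps$ of some particle
$j\ne i$. It starts within $\eps$ of $x_i$, and therefore $u-v_j$ lies within
$\alpha|u-v_j|$ of the line $\R x_{ij}$, where $\alpha=2\eps/|x_{ij}|$. For
$n\le|v|\le n+1$ this confines $u$ to a cylinder of length $2R$ and radius
$\alpha R$, with $R=C(1+n+|v_i|+|v_j|)$. Split $y=u-v_i$ along and across the
axis, put $\lambda=d-l-\sigma\in(0,1)$, and use
$|y|^{-l}\le|y_\parallel|^{\lambda-1}|y_\perp|^{1-l-\lambda}$. The integral of
$1+|y|^{-l}$ over the cylinder is then at most $CR^d\alpha^\sigma$. Use half
of the Gaussian for the density bound and the other half to sum over $n$.
\end{proof}

\section{Convergence proof}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
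Let $\Delta^{(s)}=(f_N^{(s)}-f^{\otimes s})\mathbf 1_{\cK_s}$ and
$\Delta^{(N+1)}=0$. Subtract from (a) the equation for $f^{\otimes s}$. Along
free trajectories in $\cK_s$ we obtain
\begin{equation}\label{diff}
\Big|\frac d{dt}\Delta^{(s)}\Big|\le|C_{s+1}|\,|\Delta^{(s+1)}|
+C(2C_0)^se^{-\beta E_s/2}
\Big(\eps+m(t)+\sum_{i<j}\big(\eps/|x_{ij}|\big)^\sigma\Big).
\end{equation}
The three source terms come from $s/N\le s\eps$, from the shift by
$\eps\omega$, and from the parameters with $Z^i_{s+1}\notin\cK_{s+1}$. For the
last we used \eqref{apriori} and Lemma \ref{recoll}(ii).

If $|x-\tau v|\ge\eps$ for $0\le\tau\le T$, then
\begin{equation}\label{timeint}
\int_0^T\big(\eps/|x-\tau v|\big)^\sigma d\tau\le C(\eps/|z|)^\theta .
\end{equation}
This is clear if $|x|\ge2T|v|$. Otherwise $|v|\ge c|z|$, and the integral is
at most
$|v|^{-1}\int_{|y|\le T|v|}\min(1,\eps/|y|)^\sigma dy\le C(\eps/|v|)^\theta$,
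where $y\in\R$.

For $0<\gamma\le1$ define
\[
U_s^\gamma=s^2\eta^{\theta\gamma}+\sum_{i<j}\tilde w_{ij}^{\,\gamma},\qquad
\tilde w_{ij}=w(x_{ij}-tv_{ij},v_{ij})
+\Big(\frac{\eps}{|x_{ij}-tv_{ij}|+|v_{ij}|}\Big)^\theta .
\]
This weight is constant along free trajectories, and
$cW_s\le U_s^\gamma\le Cs^2W_s^\gamma$ on $\cK_s$. By \eqref{timeint}, the
time integral of the source in \eqref{diff} is at most
$C(2C_0)^se^{-\beta E_s/2}U_s^\gamma$. Passing from $Z_s$ to $Z^i_{s+1}$
creates or changes at most $2s$ pairs, and
$\tilde w_{ij}\le2(\eta/|v_{ij}|)^\theta$. So Lemma \ref{recoll}(i) gives,
with $C$ depending only on $d,\theta,\beta$,
\begin{equation}\label{op}
|C_{s+1}|\big(e^{-\beta'E_{s+1}}U^\gamma_{s+1}\big)\le
C\sum_{i\le s}\langle v_i\rangle\,e^{-\beta'E_s}U_s^\gamma .
\end{equation}

Suppose that at time $t_0$, for all $s$,
\begin{equation}\label{ind}
|\Delta^{(s)}|\le B(2C_0)^se^{-\beta E_s/2}U_s^\gamma .
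\end{equation}
Iterate \eqref{diff} as in Lanford's proof. In the $k$th term lower $\beta'$
by $\beta/4k$ at each use of \eqref{op}, which turns the sum of velocities
into $C(s+k)$. At time $t_0+\tau$ this bounds $|\Delta^{(s)}|$ by
\[
(B+C')e^{-\beta E_s/4}U_s^\gamma\sum_{k\ge0}(2C_0)^{s+k}
\frac{(C\tau(s+k))^k}{k!}\le2(B+C')(4C_0)^se^{-\beta E_s/4}U_s^\gamma
\]
for $\tau\le T_L$, because $(s+k)^k/k!\le2^s3^k$. Take the geometric mean with
the bound $2C_0^se^{-\beta E_s}$. This restores \eqref{ind} at time $t_0+T_L$,
with a new $B$ and with $\gamma/2$ in place of $\gamma$. Since \eqref{ind}
holds at time zero with $\gamma=1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (iii) use (c), with $w=0$, $\eta=\eps$ and $C_0$ doubled. For (ii) take
$w=\mathbf 1_{|v|\le\eta_N}$. For (i) we may assume $L_N\eps\to0$, and we take
$w=\mathbf 1_{|z|\le L_N\eps/(1+T)}$. In both cases replace $(C_0,\beta)$ by
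$(2C_0,\beta/2)$. The hypotheses of Theorem \ref{main} then hold if
$\eta\to0$ slowly enough: the initial estimate follows from chaos and
\eqref{apriori}, and $\int m\to0$ by dominated convergence. Finally
$W_s(t)\to0$ uniformly on the stated sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $f_0$ vanish for $|v|\le1$ and be positive on
$\{|x|\le1,\ 2\le|v|\le20\}$. For a short time $f$ and $\nabla_xf$ have
Gaussian bounds, and $f(t)\le Ct$ for $|v|\le1$. Let $Z_2(t)$ be a free
trajectory with initial positions within $\eps/10$ of $0$ and
$10\eps\mathbf e_1$, and with velocities within $r/10$ of $0$ and
$2r\mathbf e_2$. It stays in $\cK_2$. Let $t_1=\Lambda\eps/r$, with
$\Lambda\ge1$.

Run time backward from $t_1$. Let a third sphere of speed $10$ hit sphere $1$
at a time in $[\eps/2r,\eps/r]$, at an angle $\pi/4$, and be deflected so as
to hit sphere $2$ at an angle $\pi/4$. If spheres $1$ and $2$ are at rest, the
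three then separate for good, with speeds $5\sqrt2,5,5$. This persists for
small $r$ and for nearby impact parameters and velocities. By the Jacobian
$\eps^{d-1}|\omega\cdot(v-v_1)|$, these states $z_3$ have measure at least
$c\eps^{d-1}\eps/r$. For each of them $f_0^{\otimes3}\ge c$ at time zero.

By (b), a factorized gas of $N-3$ spheres meets these three trajectories with
probability at most $C(t_1+\eps)$. Also $\mathcal Z_{N-3}\ge\mathcal Z_N$.
Keeping only these histories, we get $f_N^{(2)}(t_1,Z_2(t_1))\ge c_0\eps/r$
when $t_1$ is small. Thus
\[
\Delta^{(2)}(t_1)\ge c_0\eps/r-C\Lambda^2(\eps/r)^2 ,
\]
and $\Lambda=1$ gives the first claim. If $d\ge3$, then \eqref{diff},
\eqref{op} and Corollary \ref{cor}(iii) give, for small $t\ge t_1$,
\[
|\Delta^{(2)}(t)-\Delta^{(2)}(t_1)|\le
C\Big(\frac{t\eps}r+\eps+\int_{t_1}^\infty
\Big(\frac\eps{r\tau}\Big)^{3/2}d\tau\Big)
\le C(t+r+\Lambda^{-1/2})\frac\eps r .
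\]
Choose $\Lambda$ large, and then $L$ large and $c$ small.
\end{proof}

\section{Collision diagrams}\label{s5}

The rest of the paper proves Theorem \ref{counter}. After a translation, a
Galilean transformation and a change of the unit of time, $f_0\ge c>0$ on
$\{|x|\le r_0,\ |v|\le1\}$. We choose, in this order, $T\le r_0/20$ small,
$k_0$ large and $\delta$ small. We then fix $K>k_0+1$ and take $N$ large. Only
at the very end does $K$ tend to infinity. Constants $C$ are independent of
$k,s,K,N$, while $C_K$ may depend on $K$. For $k_0\le k\le K$ put
\[
h_k=\lfloor\tfrac14\log_2k\rfloor,\qquad n_k=2^{h_k},\qquad M=2^{-K}N .
\]
We write $A_k$ for any bound of the form $e^{C\sqrt k}$.

Let $I_j$, $j\ge1$, be the middle third of
$[\frac T2-\frac T{2j},\frac T2-\frac T{2j+2}]$. Let $J_k$ be the middle third
of the \emph{slab} $S_k=[\frac T2+\frac T{2k+2},\frac T2+\frac T{2k}]$. Having
fixed the $J_k$, extend $S_K$ down to time $0$ and $S_{k_0}$ up to time $T$.

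\subsection{Lines and vertices}
A \emph{line} is a point $e=(x,v)$ with $|v|\le1$, identified with the motion
$e(t)=x+tv$ on $[0,T]$. Two motions \emph{touch} if they are within $2\eps$ at
some common time. A \emph{vertex} is a hard sphere collision, with two
incoming and two outgoing lines. Let $e$ be any of the four, with velocity
$v$. The other velocities are $v+p$ (for the same sphere), $v+q$ and $v+p+q$,
where $p\perp q$. We only allow vertices with $|p|,|q|\ge1/10$.

On vertices with time in a window $I$, consider the measure $N\,de\,de'$ of the
incoming pair. By Liouville's theorem it has the same form in the outgoing
pair. By \eqref{carleman} it equals $de\,\kappa(e,\cdot)$, where $e$ is any of
the four lines and
\[
\kappa(e,\cdot)=\mathbf 1_I(t)\,dt\,|p|^{2-d}\,dp\,dq|_{p^\perp},
\]
restricted to allowed vertices.

The mass of $\kappa(e,\cdot)$ lies between $c|I|$ and $C|I|\le1$. Moreover
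$v+p$ has density at least $c|I|$ on some ball of radius $c$. To see this,
write $v=|v|\hat v$ with $|\hat v|=1$. Take $p,q$ of lengths in
$[\frac1{10},\frac15]$, both at an angle close to $\pi/4$ with $-\hat v$. All
four velocities then lie in the unit ball. Under the normalized kernel
$\hat\kappa$ the time is independent of the velocities, and each of the three
new velocities has a bounded density, by \eqref{carleman}.

\begin{lemma}\label{G}
Let $e,g$ be lines and $r\ge\eps$. Under $\hat\kappa(e,\cdot)$, the
probability that a new line comes within $r$ of $g$, at a time at least $\tau$
away from the vertex, is at most $C(r/\tau)^{d-1}$.
\end{lemma}

\begin{proof}
Fix the time $t$ of the vertex. The new line passes within $\eps$ of $e(t)$.
So its velocity relative to $g$ must lie within $2r/\tau$ of $\R(e(t)-g(t))$.
\end{proof}

A \emph{diagram} is a finite connected family of vertices without cycles,
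glued by identifying an outgoing line of one vertex with an incoming line of a
later one. The windows of adjacent vertices will be a positive distance apart.
Choose a \emph{root} line $e$ and generate the vertices outward from it. This
gives a measure $\fm=de\prod\kappa$, which by the symmetry above does not
depend on the root. A diagram is \emph{simple} if lines without a common vertex
do not touch. A simple diagram describes a true evolution of hard spheres.

\begin{lemma}\label{H}
Fix the shape of a diagram, its root $e$ and a line $g$. Outside a set of mass
$O(\sqrt\eps)$, uniformly in $e$ and $g$, a line $e'\ne e$ can touch $g$ only
if it shares a vertex with $e$, and only within time $\sqrt\eps$ of that
vertex. In particular, the diagrams in a bounded region which are not simple
have $\fm$-measure $O(\sqrt\eps)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{G} with $r=2\eps$ and $\tau=\sqrt\eps$ at the vertex which
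generates $e'$. If the touch occurs closer in time to that vertex, then the
line from which the vertex was generated is within $C\sqrt\eps$ of $g$ at the
vertex. Unless that line is the root, Lemma \ref{G} applies to it with
$r=C\sqrt\eps$ and $\tau$ fixed. For the last claim take each line as root in
turn, and $g=e$.
\end{proof}

\subsection{Trees}
A \emph{tree} of height $0$ is a line, which is both its \emph{leaf} and its
\emph{top line}. A tree of height $h$ is an ordered pair of trees of height
$h-1$, its \emph{halves}, whose top lines come into a vertex in $I_h$. Its top
line is the outgoing line of the first sphere. Let $\ft_h=N\fm$ on such trees.
Then $\ft_h$ is a restriction of $\ft_{h-1}\otimes\ft_{h-1}$, so it is the
measure $\prod N\,dz$ on the $2^h$ leaves. Since $\kappa$ has mass at most one,
the marginal of the top line is at most $N\,de$.

Allowed collisions are transversal. So for fixed $N$ and small enough cubes in
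$\R^{2d}$, two trees with corresponding leaves in the same cubes have
corresponding lines within $\eps/2$ on $[0,T]$. All cubes below are this small,
and have the same volume $b$. In particular a cube holds at most one sphere.

\begin{lemma}\label{pin}
The trees with $m\ge1$ specified leaves in specified cubes have
$\ft_h$-measure at most $(Nb)^m$. If $m<2^h$, those among them whose top line
collides with a given line, in $I_{h+1}$ or later, have measure at most
$Ch^{2d}(Nb)^m/N$.
\end{lemma}

\begin{proof}
Use induction on $h$. If one half has no specified leaf, integrating it gives
at most the kernel $\kappa$ based at the top line of the other half. The second
claim then follows from Lemma \ref{G}. If both halves have specified leaves,
multiply their bounds. When $m<2^h$, one half is only partly specified and has
to collide with the top line of the other, which already gives the factor
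$Ch^{2d}/N$.
\end{proof}

\subsection{Targets and cascades}
Let $\cV$ be the closed $\delta$-neighbourhood of a fixed, sufficiently fine,
finite net in the unit ball. Then for every $e$ the event $v+p\in\cV$ has
$\hat\kappa(e,\cdot)$-probability at least $c\delta^d$. Given $k_0$, choose
$\delta$ so that
\begin{equation}\label{delta}
\int_{\R^d\times\cV}f(T)<2^{-k_0}/5 .
\end{equation}

A \emph{target of level $k$} is a tree of height $h_k$, together with a vertex
in $J_k$ at which its top line is incoming. The other incoming line is the
\emph{entry}, and the two outgoing lines are the \emph{exits}. For $k=k_0$ the
entering sphere must leave with velocity in $\cV$. The \emph{segments} of the
target are the lines of its tree on $[0,T]$, and its entry and exits on $S_k$.
Targets are \emph{compatible} if no segment of one touches a segment of the
other.

Given the entry $e$, draw the vertex in $J_k$ and then the tree, from the top
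down, using the kernels $\hat\kappa$. For $k=k_0$, condition the first kernel
on $v+p\in\cV$. Call the resulting law $P_k(e,\cdot)$. The normalizing factors
multiply to at most
$Ck^2\prod_{j\le h_k}(Cj^2)^{n_k2^{-j}}\le C^{n_k}$. Hence
\begin{equation}\label{P1}
\text{law of the tree under }P_k(e,\cdot)\ \le\
C^{n_k}\,\mathbf 1\{\text{top line collides with $e$ in }J_k\}\,\ft_{h_k}.
\end{equation}
Let $\mu_k$ be the restriction of $de\,P_k(e,\cdot)$ to simple targets with
$|e(0)|\le3r_0/4$. Their leaves start in $|x|\le r_0$. Moving the root to the
top line gives
\begin{equation}\label{P2}
\text{marginal of the tree under }N\mu_k\ \le\ C^{n_k}\ft_{h_k}.
\end{equation}
This constant does not depend on $k_0$ or $\delta$, because the condition
involving $\cV$ has probability at most $C\delta^d$ when seen from the top line.
Define the finite measure
\[
a=N\sum_{k=k_0}^K2^{-3k/4}\mu_k .
\]

A \emph{cascade} is a diagram made of $2^{K-k}$ targets of each level $k$, its
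\emph{members}. Each exit of a member of level $k>k_0$ is the entry of a member
of level $k-1$. The entry at level $K$ is the \emph{seed}. The spheres of a
cascade are its seed and its leaves. If it is simple, they move along the
segments of the members, and at least $2^{K-k_0}$ of them have velocity in $\cV$
at time $T$. From now on $\fm$ is the measure on cascades whose seed starts in
$|x|\le r_0/2$. All entries then satisfy $|e(0)|\le3r_0/4$.

\section{Construction of the initial data}\label{s6}

We first work with a random number of spheres. The $s$th \emph{correlation
function} of a random configuration is the density of the expected number of
ordered $s$-tuples of distinct spheres.

\subsection{The reference gas}
Let $\zeta=1-1/K$. The \emph{reference gas} has law proportional to
$(\zeta Nf_0)^{\otimes n}\mathbf 1_{\cD_n}dZ_n/n!$, $n\ge0$. On $\cD_s$, its
correlation function is $(\zeta Nf_0)^{\otimes s}$ times the probability that no
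sphere is centred within $\eps$ of an $x_i$. Therefore
\begin{equation}\label{ref}
(1-Cs\eps)(\zeta Nf_0)^{\otimes s}\le\varrho_s^{\rm ref}
\le(\zeta Nf_0)^{\otimes s}.
\end{equation}

A \emph{hard-core gas} with a given activity is a Poisson process of that
intensity, conditioned on pairwise compatibility. Split the reference gas into
\emph{clusters}, the connected components of its collision graph on $[0,T]$. The
clusters form a hard-core gas with activity $(\zeta Nf_0)^{\otimes n}dZ_n/n!$, in
which compatibility means that the trajectories stay more than $\eps$ apart.

The leaves of a simple tree form a cluster. If $k_0$ is large, then
$\sum_{k\ge k_0}2^{-3k/4}C^{n_k}n_k!\le1$. By \eqref{P2}, the image of $a$ on sets
of leaves is then below the cluster activity. So we can mark some clusters,
independently, by targets having those leaves, in such a way that the marks have
activity exactly $a$. The entry and exits of a mark carry no sphere.

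Call a mark \emph{isolated} if its segments touch no segment of another mark and
no trajectory of an unmarked cluster. Let $\cO$ consist of the unmarked clusters
and the other marks. Adding or deleting an isolated mark changes the status of no
other mark. Hence, given $\cO$, the isolated marks form a hard-core gas whose
activity is the restriction of $a$ to targets not touching $\cO$.

Give the isolated marks independent uniform labels in $[0,1]$, and let $\cO_u$
consist of $\cO$ and the isolated marks with label larger than $u$. For a finite
set $\cA$ of targets, let $a_u^\cA$ be the restriction of $a$ to targets whose
segments touch nothing in $\cO_u\cup\cA$. In the \emph{plain process} we start from
$\cA_0=\emptyset$ and add new targets at rate $a_u^{\cA_u}$, for $0\le u\le1$. The
parameter $u$ is unrelated to physical time.

\begin{lemma}\label{scan}
In the plain process, $\cO\cup\cA_1$ has the law of the marked reference gas.
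\end{lemma}

\begin{proof}
Condition on $\cO$. Old targets die at rate $1/(1-u)$. Consider the hard-core gas
in which each target is coloured new with probability $u$. A state with $i$ new and
$j$ old targets has density $p_u\propto u^i(1-u)^j$, so
$\partial_up_u=(\frac iu-\frac j{1-u})p_u$. These two terms are the gain by births
and the loss by deaths. The loss by births and the gain by deaths both equal $p_u$
times the available activity, and cancel. So $p_u$ solves the forward equation. Let
$u\to1$.
\end{proof}

\subsection{Inserting cascades}
An \emph{attempt} in the state $(u,\cA)$ is a random cascade, drawn as follows. The
seed is uniform in $\{|x|\le r_0/2,\ |v|\le1\}$. The vertices are drawn one at a
time, as for $P_k$, in order of decreasing level. Each kernel is conditioned on the
event that its three new lines touch nothing in $\cO_u\cup\cA$, provided this event
has probability at least $1/2$. Otherwise the kernel is left unchanged.

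Each kernel is thus at most doubled, and the law of an attempt is at most $C_K\fm$.
Given the exits of a member, the two branches below it are independent. The attempt
\emph{succeeds} if the cascade is simple and none of its lines touches
$\cO_u\cup\cA$. Let $\mathsf Q_u^\cA$ be its law restricted to success, and
$\mathsf q_u^\cA$ the sum of the marginals of all members under $\mathsf Q_u^\cA$.

\begin{lemma}\label{dom}
If $k_0$ is large, then $M\mathsf q_u^\cA\le a_u^\cA$.
\end{lemma}

\begin{proof}
We claim that an entry of level $k$ has density at most $Ck^{2d}$, with $C$
independent of $k_0$ and $\delta$. For $k\ge K-1$ this follows from the bounded
density of the seed. Otherwise condition on the entry two levels above, and on the
times $t_1<t_2$ of the two vertices in between. Use as coordinates the velocities
$v_1,v_2$ of the two successive exits, together with the remaining sides of the two
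rectangles in local orthonormal frames. In finitely many such charts the law has
bounded density. The position of the second exit at time $t_2$ is a constant, plus
$(t_2-t_1)v_1$, plus a term with Lipschitz constant $O(\eps)$. Since
$t_2-t_1\ge cT/k^2$, the claim follows.

On success, a member of level $k$ therefore has law at most
$Ck^{2d}2^{n_k}\mu_k$, and it touches nothing in $\cO_u\cup\cA$. Finally
$M2^{K-k}Ck^{2d}2^{n_k}\le N2^{-3k/4}$ for $k\ge k_0$.
\end{proof}

In the \emph{modified process}, attempts are made at rate $M$. The members of a
successful attempt are all added to $\cA$. In addition, \emph{single} targets are
added at rate $a_u^\cA-M\mathsf q_u^\cA$. After $\lfloor M\rfloor$ attempts we return
to the plain process. In every state, the total intensity of new targets is still
$a_u^\cA$.

The initial configuration $\mathcal Y$ consists of the spheres of $\cO$, the leaves
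of the targets in $\cA_1$, and the seeds of the successful attempts. Its evolution on
$[0,T]$ is explicit. The spheres of $\cO$ keep their trajectories, each single target
follows its tree, and each cascade follows its diagram. By construction these groups
never meet.

\begin{lemma}\label{success}
If $T$ is small and $k_0$ is large, then for large $N$ the expected number of
successful attempts is at least $M/3$.
\end{lemma}

\begin{proof}
Call \emph{obstacles} all trajectories of the reference gas, and all segments of
marks and of targets in $\cA_1$. They include $\cO_u\cup\cA_u$ for every $u$. Summing
over the obstacles $y(\cdot)$, define a measure on $[0,T]\times\R^d$ by
\[
\pi=\frac1N\sum(1+|\dot y(t)|)\,dt\,\delta_{y(t)} .
\]
There is $C_*$, depending only on $f_0$, such that
$\E\,\pi(I\times\R^d)\le C_*|I|$ and, for each $0\le\varphi\in C_c$,
\begin{equation}\label{lln}
\Big(\pi(\varphi)-C_*\int\varphi\Big)_+\to0\quad\text{in probability.}
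\end{equation}
Indeed, for the trajectories, (b) and Minkowski's inequality give
$\limsup_N\|\pi(\varphi)\|_{L^r}\le C\int\varphi$ for every integer $r$. The same holds
for the marks. Their correlation measures are at most $a^{\otimes r}$, and by
translation invariance $a$ contributes a density at most
$\sum_{k\ge k_0}C2^{-3k/4}n_k\le1$. New targets have intensity at most $a$ and produce
jumps of size $O(1/N)$, so the martingale part of their contribution has variance
$O(1/N)$.

If a line $g$ is within $3\eps$ of an obstacle at time $t'$, then following the
obstacle until $\int(1+|\dot y|)=\eps$ shows that
\begin{equation}\label{tube}
1\le\eps^{-d}\,\pi\{(\tau,y):|\tau-t'|\le\eps,\ |y-g(\tau)|\le4\eps\}.
\end{equation}
So a uniform seed touches an obstacle with probability at most
$Cr_0^{-d}\pi([0,T]\times\R^d)$. The mean of this is at most $1/2$ for small $T$. By
Lemma \ref{H}, an attempt is simple with probability $1-o(1)$.

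The only other cause of failure is a kernel that was left unchanged. Fix one of the
finitely many kernels. Let $B(e)$ be the probability that one of the three lines it
generates from $e$ touches an obstacle. Since attempts have law at most $C_K\fm$, it
suffices to show that $\{e:B(e)>1/2\}$ has vanishing expected measure in every bounded
set.

Replace each new line by the parallel line through $e(t)$, where $t$ is the time of the
vertex, and apply \eqref{tube}. Fix $\gamma>0$. After integration in $e$, touches with
$|t'-t|\le2\gamma$ contribute at most $C\gamma$ in expectation. For the other touches,
fix $e$. Replace the density of each new velocity by a probability density $q\in C_c$
within $1/100$ of it in $L^1$. For $|\tau-t|\ge\gamma$ we have, uniformly,
\[
\eps^{-d}\int q(v)\mathbf 1_{|y-e(t)-(\tau-t)v|\le4\eps}\,dv\to
\frac{C_d}{|\tau-t|^d}\,q\Big(\frac{y-e(t)}{\tau-t}\Big),
\]
and the limit has integral $C_d$ in $y$. Insert a continuous cutoff in $\tau-t$, average
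in $t$, and apply \eqref{lln}. With probability tending to one, these touches contribute
at most $4/100+3C_dC_*T<1/4$ to $B(e)$. Since $\gamma$ is arbitrary, the claim follows.

The expected number of attempts is $(1-o(1))M$, and that of failures is at most
$(1/2+o(1))M$.
\end{proof}

\section{Exponential bounds on the initial data}\label{s7}

In this section we condition on the marked and labelled reference gas, and consider the
\emph{new} spheres, namely those of $\mathcal Y$ outside $\cO$. All bounds are uniform in
the conditioning.

Given a tuple of new spheres, call a tree \emph{tidy} if its leaves in the tuple are
either none, or exactly the leaves of one subtree. Call the tuple \emph{tidy} if the trees
of all cascade members are tidy, and each single target has none or all of its leaves in
the tuple. The \emph{value} of the tuple is the product of a factor $2^K$ for each of its
seeds and a factor $2^{k/2}$ for each single target of level $k$ that it meets.

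\begin{lemma}\label{tidy}
For every $s$, the expected number of tidy $s$-tuples, counted with their values, has
density at most $(CN)^s$.
\end{lemma}

\begin{proof}
Fix $s$ small disjoint cubes. At the cost of a factor $2^s$, fix which of them are to
contain seeds and which leaves. Let $\mathcal E$ be the event that they are so occupied, by
a tidy tuple. We must show that $\E[\text{value};\mathcal E]\le(CNb)^s$.

\emph{Step 1: patterns.} A subtree is \emph{full} if all its leaves lie in leaf cubes. Its
\emph{pattern} is the ordered list of these cubes. The patterns of full subtrees are the same
in all outcomes in $\mathcal E$, up to exchange of the two halves. We prove this by induction
on the height. If a pattern occurs in one outcome, then its halves occur in any other, up to
exchange. So the two lines which collided in the first outcome are present in the second, each
displaced by at most $\eps/2$. They touch. By compatibility and simplicity they share a vertex,
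at which both must be incoming.

Hence there is a deterministic family $\cF$, with at most $2s$ patterns of each height, which
contains all patterns occurring in $\mathcal E$. The top line of any tree with pattern
$\tau\in\cF$ is within $\eps/2$ of a fixed line $g_\tau$.

Call an entry of level $k$ \emph{hot for} $\tau\in\cF$ if $\tau$ has height $h_k$ and the entry
comes within $3\eps/2$ of $g_\tau$ during $J_k$. On $\mathcal E$ an entry is hot for at most two
patterns. Indeed, it then touches, during $J_k$, an outgoing line of the last vertex of a full
subtree of height $h_k$. The only tree lines which it may touch in $S_k$ are the top lines of
its own target and of the preceding member. The latter is far from it during $J_k$.

\emph{Step 2: weights.} Let $\lambda=(DNb)^{-1}\ge1$, with $D$ a large constant. We assign
weights as follows.
\begin{itemize}
\item A seed in a seed cube has weight $2^K\lambda$.
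\item A single target of level $k$ with pattern in $\cF$ has weight $2^{k/2}\lambda^{n_k}$.
\item A member whose leaves in leaf cubes are exactly the $m$ leaves of a proper subtree, with
pattern in $\cF$, has weight $\lambda^m$.
\item A member whose whole tree has pattern in $\cF$, and whose entry is hot for at most two
patterns, has weight $\lambda^{n_k}$.
\end{itemize}
All other weights are $1$. On $\mathcal E$ the product of the weights is at least $\lambda^s$
times the value. It therefore suffices to bound the mean of this product by $e^{Cs}$. We may
include failed attempts in the product.

\emph{Step 3: one attempt.} Consider a member of level $k$ with a given entry. By \eqref{P1}
and Lemma \ref{pin}, the third rule contributes at most $A_ks/N$ to its mean weight. The fourth
contributes nothing unless the entry is hot, and in that case at most $2(C/D)^{n_k}\le1/4$. By
Lemma \ref{G}, one of the exits is hot with probability at most $A_ks/N$. Hence
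\[
\E\big[\text{weight}\cdot2^{\#\text{hot exits}}\big]\le
1+A_ks/N+\mathbf 1\{\text{the entry is hot}\}.
\]
Put $\Phi_{k_0-1}=1$ and $\Phi_k=\Phi_{k-1}^2(1+A_ks/N)$. By induction, the product of the
weights of the member and its descendants has mean at most $2\Phi_k$ if the entry is hot, and at
most $\Phi_k$ otherwise. Now
\[
\log\Phi_K\le\sum_k2^{K-k}A_ks/N\le Cs/M .
\]
The seed is hot with probability at most $Cs/N$, and lies in a cube with probability at most
$Csb$. So, in any state, an attempt has mean weight at most $e^{Cs/M}$.

\emph{Step 4: the whole process.} There are at most $M$ attempts. For single targets,
\eqref{P2} and Lemma \ref{pin} give
$\int(\text{weight}-1)\,da\le2s\sum_k2^{-k/4}C^{n_k}\le Cs$. So the product of the weights up to
time $u$, divided by $\exp(Csu+Cs\,\#\text{attempts}/M)$, is a supermartingale.
\end{proof}

We make a general tuple tidy by adding leaves to it. The next lemma bounds the cost.

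\begin{lemma}\label{complete}
Let $Z$ be a set of $m\le N$ points. Measure finite sets $Z'$ by $\sum_rN^rdZ'_r/r!$. Consider
those $Z'$ for which $Z\cup Z'$ is the set of leaves of a family of simple trees of height $h_k$,
no two touching, each with a leaf in $Z$. Their measure is at most $A_k^m$. If every tree is
required to be untidy relative to $Z$, it is at most $A_k^m(m/N)^{m/n_k}$.
\end{lemma}

\begin{proof}
We reconstruct the trees by height. Suppose we know all subtrees of height $j-1$ which have a leaf
in $Z$. There are at most $m$ of them. Two whose top lines collide in $I_j$ must be the halves of
one subtree, so these pairs involve no choice, and we treat them first. Each remaining one is paired
with a subtree having no leaf in $Z$. We integrate over these subtrees one after another. Each
integration is bounded by a kernel $\kappa$, of mass at most one. At each of the at most $h_km$
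vertices there are two ways to order the halves. This gives the bound $2^{h_km}$.

In an untidy tree, take a minimal untidy subtree. Both its halves are tidy and meet $Z$, and one of
them has a leaf outside $Z$. The last vertex of that half came from an integration. So whichever
half was completed later came from an integration, and its top line collides in the next window with
one of at most $m$ lines already known. By Lemma \ref{G}, this restricts that integration to mass
$Ch_k^{2d}m/N$. There are at least $m/n_k$ trees, and at most $2^{h_km}$ ways to choose the
restricted integrations.
\end{proof}

\begin{proposition}\label{bound}
For $s\le N$, the $s$th correlation function of the new spheres is at most $(CN)^s$. The tuples
containing a seed contribute at most $2^{-K}(CN)^s$.
\end{proposition}

\begin{proof}
Given a tuple, let $H_k$ be the set of its indices in untidy cascade members of level $k$. Let
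$H'_k$ be the set of its indices in single targets of level $k$. Adding the missing leaves of all
these trees gives a tidy tuple, of value at least $\prod_k2^{k|H'_k|/2n_k}$. Apply Lemma \ref{tidy}
to it, and integrate the added points by Lemma \ref{complete}. The given sets $H_k,H'_k$ contribute
at most
\[
(CN)^s\prod_k\big(A_k(s/N)^{1/n_k}\big)^{|H_k|}\big(A_k2^{-k/2n_k}\big)^{|H'_k|},
\]
with a further factor $2^{-K}$ if there is a seed. Put $\alpha_k=A_k2^{-k/2n_k}$. This is summable,
because $n_k\le k^{1/4}$.

If $s\le2^{-k/2}N$, the factor belonging to $H_k$ is at most $\alpha_k^{|H_k|}$. Otherwise we use that
there are at most $2^{-k}N$ members of level $k$. Then $|H_k|\le n_k2^{-k/2}s$, and the factor is at most
\[
A_k^{|H_k|}\le2^{-k|H_k|}\exp\big(s\,n_k2^{-k/2}\log(2^kA_k)\big).
\]
The product over $k$ of these exponentials is at most $e^{Cs}$. The remaining sum over all choices of
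the sets is at most $(1+\sum_k(2\alpha_k+2^{-k}))^s\le C^s$.
\end{proof}

The spheres of $\cO$ are among those of the reference gas. So by \eqref{ref}, both bounds of Proposition
\ref{bound} hold also for the unconditioned correlation functions $\varrho_s$ of $\mathcal Y$.

\section{Chaoticity of the initial data}\label{s8}

The plain and modified processes add targets with the same intensity. They can be told apart only by
observing two members of one cascade, and we now show that this is unlikely. Fix $s$ and $K$, and at most
$s$ small disjoint cubes. In the next lemma and proposition, $O(\cdot)$ may depend on $s$ and $K$, but not
on the position of the cubes. Given a finite set $\Gamma$ of lines, call a target \emph{relevant} if it has
a leaf in a cube or a segment touching a line of $\Gamma$.

\begin{lemma}\label{two}
The cascades whose leaves occupy exactly $m\ge0$ given cubes, and which have at least two relevant members,
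have $\fm$-measure $O\big(\eps^{1/4}N^{-1}(1+|\Gamma|)^2(Nb)^m\big)$.
\end{lemma}

\begin{proof}
Fix which leaves lie in which cubes. Order the members by decreasing level, and fix which are the first two
relevant ones, $\xi$ and $\xi'$. Given its entry, the measure of a member is at most $\ft_{h_k}$, restricted
to trees colliding with the entry. Integrate the members after $\xi'$ in reverse order. By Lemma \ref{pin},
each leaf in a cube gives a factor $Nb$.

If $\xi'$ has $m'\ge1$ leaves in cubes, integrate it too. This gives $O((Nb)^{m'}/N)$ if some leaf of $\xi'$
is unspecified. Otherwise it gives $(Nb)^{m'}$, with the constraint that the entry of $\xi'$ touches a fixed
line in its slab. In all cases, therefore, we have either gained a factor $1/N$, or a segment of $\xi'$ must
touch one of $1+|\Gamma|$ fixed lines $g'$.

Next choose the root. If $\xi$ has $m''\ge1$ leaves in cubes, its tree has $\fm$-measure at most
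$(Nb)^{m''}/N$, and we take its top line as the root $e$. Otherwise we take a line $e$ of $\xi$ whose segment
touches some $g\in\Gamma$. Such lines have measure $O(1/N)$. It remains to gain $\eps^{1/4}$ from the touch
of $g'$.

Apply Lemma \ref{H}. A line which $\xi'$ shares with $\xi$ has its $\xi'$-segment in another slab, away in
time from the vertex of $\xi$ on that line. So the touches which Lemma \ref{H} permits occur in one situation
only: $e$ is an entry or exit of $\xi$, it touches $g$ in the slab of $\xi$, and it comes within $C\sqrt\eps$
of $g'$ in another slab.

To estimate these $e$, cut the slab of $\xi$ into intervals of length $\eps$. Touching $g$ during one interval
confines the position of $e$ to a ball of radius $C\eps$. There are $O(\eps^{-3/4})$ intervals within
$\eps^{1/4}$ of the ends of the slab. For each of the others, the velocity of $e$ is confined to a cylinder of
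radius $C\eps^{1/4}$, as in Lemma \ref{G}. The total measure is $O(\eps^{d-1+1/4})$.
\end{proof}

\begin{proposition}\label{chaos}
For fixed $s$ and $K$,
\[
\limsup_{N\to\infty}\|N^{-s}\varrho_s-(\zeta f_0)^{\otimes s}\|_{L^\infty(\cD_s)}\le C^s2^{-K}.
\]
\end{proposition}

\begin{proof}
Condition on the marked and labelled reference gas, and consider $m\le s$ cubes. For any finite set $\cA$ of
targets, let $F_u(\cA)$ be the probability that the plain process, started from $\cA$ at time $u$, ends with a
leaf in every cube. It solves
$\partial_uF_u(\cA)+\int[F_u(\cA\cup\xi)-F_u(\cA)]\,a_u^\cA(d\xi)=0$. By Dynkin's formula, the probabilities of
this event for the two processes differ by at most
\[
M\,\E\int_0^1\!du\int\Big|F_u(\cA\cup\mathbf c)-F_u(\cA)
-\sum_{\xi\in\mathbf c}\big[F_u(\cA\cup\xi)-F_u(\cA)\big]\Big|\,\mathsf Q_u^\cA(d\mathbf c),
\]
where $\cA=\cA_u$ is the state of the modified process.

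Realize all the plain processes in this expression with one Poisson process $\Pi$ of proposals, of intensity
$a\otimes du'$ on $u'>u$. A proposal is accepted if it touches nothing present at its time. The \emph{clan}
consists of the proposals with a leaf in a cube and, recursively, of all earlier proposals incompatible with a
proposal in the clan. Let $\Gamma$ be the set of lines of the clan. For fixed $\Pi$, an irrelevant target in the
starting set has no influence on the cubes. So the combination of indicators above, which is $O(1)$, vanishes
unless $\mathbf c$ has two relevant members and the leaves of $\cA$, $\mathbf c$ and $\Pi$ together occupy every
cube.

Suppose that $\mathbf c$ occupies $m_1$ cubes, and divide the others into $m_2$ cubes occupied by $\cA$ and $m_3$
occupied by $\Pi$. By Proposition \ref{bound}, the requirement on $\cA$ has probability $O((Nb)^{m_2})$. Moreover
\[
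\E\big[(1+|\Gamma|)^2;\ \Pi\text{ occupies its }m_3\text{ cubes}\big]=O((Nb)^{m_3}).
\]
To see this, use Mecke's formula to fix the proposals occupying these cubes, and bound their measure by
\eqref{P2} and Lemma \ref{pin}. By translation invariance, the targets incompatible with a given one have
$a$-measure $O(N\eps^{d-1})=O(1)$. So the clan is dominated by a Yule process of bounded rate, run for unit time.
It starts from the fixed proposals and a Poisson number of others of bounded mean, and its second moment is $O(1)$.

Since $M\mathsf Q_u^\cA\le C_KN\fm$, Lemma \ref{two} shows that the two probabilities differ by
$O(\eps^{1/4}(Nb)^m)$.

Now take $s$ cubes, and apply this to those which $\cO$ does not occupy. By \eqref{ref}, $\cO$ occupies $s-m$ given
cubes with probability $O((Nb)^{s-m})$. Use Lemma \ref{scan} and let $b\to0$. The tuples without seeds contribute
$\varrho_s^{\rm ref}+O(\eps^{1/4}N^s)$ to $\varrho_s$, uniformly. Those with seeds contribute at most $2^{-K}(CN)^s$.
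We conclude by \eqref{ref}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
It remains to fix the number of spheres. Let $\mathcal N$ be the size of $\mathcal Y$. If $s$-tuples are counted
with the weight $((\mathcal N-s)/N-\zeta)^2$, their density is
\[
N^{-2}\!\int\varrho_{s+2}\,dz_{s+1}dz_{s+2}
+(N^{-2}-2\zeta N^{-1})\!\int\varrho_{s+1}\,dz_{s+1}+\zeta^2\varrho_s .
\]
All spheres start in the support of $f_0$. So by Proposition \ref{chaos}, this density is at most
$(C^{s+2}2^{-K}+o(1))N^s$. By Chebyshev's inequality, the event $\mathcal N>N$ contributes at most
$C^{s+2}K^22^{-K}+o(1)$ to $N^{-s}\varrho_s$, uniformly. The case $s=0$ bounds its probability.

On that event replace $\mathcal Y$ by the empty configuration. Then add independent spheres until there are $N$, the
$j$th being uniform in $\{|x-jN^2\mathbf e_1|\le1,\ |v|\le1\}$. All speeds remain $O(\sqrt N)$, so these spheres meet
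nothing before time $T$. Tuples containing one of them add at most $C^sN^{s-1}$ to $\varrho_s$. Label the spheres
uniformly at random. Then $f_N^{(s)}(0)$ is the new correlation function divided by
$N(N-1)\cdots(N-s+1)\ge(N/e)^s$.

Proposition \ref{bound} now gives $f_N^{(s)}(0)\le C^s$ for all $s\le N$, with $C$ independent of $K$. The initial
velocities are bounded, so this is (i). Let $K=K(N)$ tend to infinity sufficiently slowly. Proposition \ref{chaos}
then gives (ii). Each successful cascade puts at least $2^{K-k_0}$ velocities in $\cV$ at time $T$. By Lemma
\ref{success}, for large $N$,
\[
\int_{\R^d\times\cV}f_N^{(1)}(T)\ge\frac{2^{K-k_0}M}N\Big(\frac13-\mathbb P(\mathcal N>N)\Big)\ge\frac{2^{-k_0}}4 .
\]
Together with \eqref{delta}, this is (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{vBLLS} H. van Beijeren, O. E. Lanford, J. L. Lebowitz and H. Spohn,
\emph{Equilibrium time correlation functions in the low-density limit},
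J. Stat. Phys. 22 (1980).

\bibitem{BGSS} T. Bodineau, I. Gallagher, L. Saint-Raymond and S. Simonella,
\emph{One-sided convergence in the Boltzmann--Grad limit},
Ann. Fac. Sci. Toulouse Math. 27 (2018), 985--1022.

\bibitem{BGSS2} T. Bodineau, I. Gallagher, L. Saint-Raymond and S. Simonella,
\emph{Cluster expansion for a dilute hard sphere gas dynamics},
arXiv:2205.04110.

\bibitem{Bo} T. Bodineau, I. Gallagher, L. Saint-Raymond and S. Simonella,
\emph{Derivation of the Boltzmann equation from hard-sphere dynamics (after
Y. Deng, Z. Hani, and X. Ma)}, arXiv:2602.04407.

\bibitem{DHM} Y. Deng, Z. Hani and X. Ma, \emph{Long time derivation of the
Boltzmann equation from hard sphere dynamics}, arXiv:2408.07818.

\bibitem{DJW} Y. Deng, N. Jiang and Y. Wu, \emph{Long time derivation of the
Boltzmann equation from dynamics of short-range potentials},
arXiv:2611.20208.

\bibitem{De} R. Denlinger, \emph{The propagation of chaos for a rarefied gas
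of hard spheres in the whole space}, arXiv:1605.00589.

\bibitem{De2} R. Denlinger, \emph{Structure of correlations for the
Boltzmann-Grad limit of hard spheres}, arXiv:1707.02274.

\bibitem{De3} R. Denlinger, \emph{Observables and strong one-sided chaos in
the Boltzmann-Grad limit}, arXiv:1706.09961.

\bibitem{De4} R. Denlinger, \emph{Virial estimates for hard spheres},
arXiv:1605.00607.

\bibitem{FFG} R. Fern\'andez, P. A. Ferrari and N. L. Garcia, \emph{Loss
network representation of Peierls contours}, Ann. Probab. 29 (2001),
902--937.

\bibitem{GSRT} I. Gallagher, L. Saint-Raymond and B. Texier, \emph{From
Newton to Boltzmann: hard spheres and short-range potentials}, EMS, 2014,
with the revised Chapter 5.

\bibitem{Ki} F. King, \emph{BBGKY hierarchy for positive potentials},
Ph.D. thesis, Berkeley, 1975.

\bibitem{L} O. E. Lanford, \emph{Time evolution of large classical systems},
Lecture Notes in Physics 38, Springer, 1975, 1--111.

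\bibitem{OA} OpenAI, \emph{The Boltzmann--Grad limit for stable radial
potentials on regular kinetic intervals}, preprint, 2026,
github.com/openai/math.

\bibitem{PS} M. Pulvirenti and S. Simonella, \emph{The Boltzmann--Grad limit
of a hard sphere system: analysis of the correlation error},
Invent. Math. 207 (2017), 1135--1237.

\end{thebibliography}

\end{document}
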